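# The exact domain of the central limit theorem for the heat kernel measure on the unitary group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $T>0$, we determine all the Borel functions $f$ on the unit circle such that $\operatorname{Tr} f$, suitably centred, has a Gaussian limit under the heat kernel measure at time $T$ on $\mathsf U(N)$. For $T>4$, they are the functions of $H^{1/2}$. For $T\le 4$, they are the functions which are of class $H^{1/2}$ on the open arc where the limiting density is positive, and whose oscillation in measure vanishes at the ends of this arc. This space decreases strictly with $T$ up to time $4$, drops once more immediately after, and is constant from then on. This answers a question of T. Lévy and M. Maïda.

## 1. Introduction

In [LM], T. Lévy and M. Maïda established a central limit theorem for the Brownian motion $U_N$ on the unitary group. They showed that if $f$ is a real function on the unit circle $\mathbb U$ with a Lipschitz derivative, then $\operatorname{Tr} f(U_N(T))$ minus its expectation converges to a Gaussian variable, whose variance we denote by $\sigma_T(f)$. Under the Haar measure, the corresponding theorem of P. Diaconis and S. Evans [DE] holds on all of $H^{1/2}(\mathbb U)$. Lévy and Maïda suggested that under the heat kernel measure the largest admissible space of functions might vary with $T$ for $T\le4$, but they did not propose a candidate.

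In this paper we identify this space for every $T$, with no a priori assumption on $f$ other than measurability. Two conditions appear. The first is that $f$ be of class $H^{1/2}$ on the set $I_T$ where the limiting density of eigenvalues is positive. If it fails, no centring makes $\operatorname{Tr} f(U_N(T))$ tight. The second concerns the endpoints of $I_T$, and it is not implied by the finiteness of $\sigma_T(f)$. It excludes a non-Gaussian contribution of the few eigenvalues which lie close to these points. At time $4$ the two endpoints meet in a cusp, and the theorem holds for some continuous functions which are not in $H^{1/2}(\mathbb U)$, although the limiting spectrum fills the circle.

The theorem of [LM] has been extended to traces of words in Brownian motions by G. Cébron and T. Kemp [CK] and by A. Dahlqvist [Da]. T. Kemp [Ke] estimated the variance for $f\in H^s$ with $s>1$, and conjectured that $s>\frac12$ is enough for it to stay bounded. A. Adhikari and B. Landon [AL] proved rigidity of the eigenvalues, including at the edges and near the cusp.

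For Hermitian matrices, K. Johansson [J1] conjectured that the central limit theorem holds as soon as the limiting variance is finite. B. Landon and P. Sosoe [LS] reached $H^s$, $s>\frac12$, in the bulk of smooth Wigner matrices, and V. Riabov [Ri] studied mesoscopic statistics at a cusp. The statement closest to ours is that of P. Kopel [Ko], for bounded functions of a GUE matrix. There the converse rests on the divergence of the variances, and the values of $f$ outside the limiting support are not considered. We know of no earlier necessary condition for the heat kernel measure.

Our upper bounds use the determinantal structure of the eigenvalues, for which we refer to P. Forrester, M. Kieburg, S.-H. Li and J. Zhang [FKLZ]. We analyse a double contour integral in the manner of [J2] and of M. Duits and K. Johansson [DJ], along a curve introduced by P. Biane [B2]. This gives a variance bound in $H^{1/2}(\mathbb U)$, which is the first step. At the cusp a further cancellation is needed.

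For the converse, we move the eigenvalues and compare the two laws, in the spirit of S. Chatterjee [Ch]. The comparison combines R. Hamilton's Harnack inequality [Ha] with the two opposite displacements of C.-E. Pfister's proof of the Mermin–Wagner theorem [Pf].

Section 2 contains the statement of the main result. In Section 3, we deduce it from three propositions, which are proved in Sections 4, 5 and 6. Section 7 describes how the space of test functions depends on time.

## 2. The eigenvalues of the unitary Brownian motion

### 2.1. The heat kernel measure

We endow $\mathfrak u(N)$ with the scalar product $N\operatorname{Tr}(X^*Y)$ and $\mathsf U(N)$ with the corresponding bi-invariant metric. The process $U_N$ starts from the identity and has generator $\frac12\Delta$. We fix $T>0$ and denote by $Q_T$ the density of $U_N(T)$ with respect to the Haar measure.

We identify $\mathbb U$ with $\mathbb R/2\pi\mathbb Z$ and write $\|x-y\|$ for its distance. Let $\theta=(\theta_1,\dots,\theta_N)$ be the eigenangles of $U_N(T)$, in uniformly random order. We set
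$$S_N(f)=\sum_{j=1}^N f(\theta_j),\qquad \bar S_N(f)=S_N(f)-\mathbb E S_N(f).$$
The correlation functions of the eigenangles are denoted by $\rho_N^{(k)}$, and $\rho_N=\rho_N^{(1)}$.

**Theorem 2.1** ([LM, Theorem 2.6 and Lemma 2.5]). *If $p:\mathbb U\to\mathbb R$ has a Lipschitz derivative, then $\bar S_N(p)$ converges in distribution to $\mathcal N(0,\sigma_T(p))$, where*
$$\sigma_T(p)=\int_0^T\tau_u\big(\tau_v(p'(u_sv_{T-s}))^2\big)\,ds. \tag{2.1}$$
*Here $u,v$ are mutually free multiplicative Brownian motions and $\tau_u,\tau_v$ are the partial traces.*

### 2.2. The limiting density

For $T\le4$, set
$$\Theta=\Theta_T=2\arcsin\tfrac{\sqrt T}2+\tfrac12\sqrt{T(4-T)},\qquad I=I_T=(-\Theta,\Theta).$$
We call $\pm\Theta$ the *singular points*, and denote by $d(x)$ the distance on $\mathbb U$ from $x$ to the nearest one. For $T=4$ they coincide with $\pi$. For $T>4$ there is no singular point, and we set $I=\mathbb U$ and $d\equiv1$. Finally, let $\alpha=\frac13$ if $T=4$ and $\alpha=\frac12$ otherwise.

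By the work of Biane [B1, B2], $N^{-1}\rho_N(x)dx$ converges weakly to a probability measure $\rho(x)dx$. The density $\rho$ vanishes off $I$. On $I$, it is smooth and
$$\rho\asymp d^\alpha,\qquad |\rho'|\le Cd^{\alpha-1}. \tag{2.2}$$
These estimates follow from the description of $\rho$ recalled in Section 4.2.

### 2.3. Statement of the main theorem

For an interval $J$ of $\mathbb R$, let $H^{1/2}(J)$ be the space of square-integrable functions such that
$$[f]_J^2=\iint_{J^2}\frac{(f(x)-f(y))^2}{|x-y|^2}\,dx\,dy<\infty.$$
We define $[f]_{\mathbb U}$ and $H^{1/2}(\mathbb U)$ in the same way with $\|x-y\|$. We stress that $I_4=(-\pi,\pi)$ is treated as an interval, whose ends are not identified.

**Definition 2.2.** Let $\mathcal G_T$ be the vector space of Borel functions $f:\mathbb U\to\mathbb R$ such that

1. the restriction of $f$ to $I_T$ belongs to $H^{1/2}(I_T)$;
2. at each singular point $\theta_*$,
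$$\operatorname{osc}_s(f)=\iint_{[-1,1]^2}\min\big(1,|f(\theta_*+s\xi)-f(\theta_*+s\xi')|\big)\,d\xi\,d\xi'\xrightarrow[s\to0]{}0.$$

For $T<4$, we denote by $\tilde f$ any element of $H^{1/2}(\mathbb U)$ which agrees with $f$ on $I$. For $T\ge4$, we set $\tilde f=f$. Dirac masses are counted among Gaussian laws.

**Theorem 2.3.** *Let $T>0$.*

1. *Let $f:\mathbb U\to\mathbb R$ be a Borel function. There exist real numbers $c_N$ such that $S_N(f)-c_N$ converges in distribution to a Gaussian law if and only if $f\in\mathcal G_T$. If $f|_I\notin H^{1/2}(I)$, then no sequence $S_N(f)-c_N$ is tight.*
2. *The form $\sigma_T$ depends only on restrictions to $I$. It extends continuously to $H^{1/2}(I)$, where $c_T[f]_I^2\le\sigma_T(f)\le C_T[f]_I^2$ for two positive constants $c_T,C_T$.*
3. *For all $f_1,\dots,f_q\in\mathcal G_T$,*
$$\big(S_N(f_i)-\mathbb ES_N(\tilde f_i)\big)_{i\le q}\xrightarrow[N\to\infty]{(d)}\mathcal N\big(0,(\sigma_T(f_i,f_j))_{i,j\le q}\big).$$
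*If $f_i$ is bounded, one may also centre by $\mathbb ES_N(f_i)$.*

## 3. Structure of the proof

From now on $N$ is large, and constants may depend on $T$ but not on $N$. Set
$$\varepsilon=N^{-1/(1+\alpha)},\qquad r(x)=d(x)+\varepsilon,\qquad n(x)=Nr(x)^\alpha.$$
Thus $\varepsilon$ is the spacing of the eigenvalues at a singular point, and $1/n\le\varepsilon\le r$.

**Proposition 3.1.**

1. *One has $\rho_N^{(k)}(x_1,\dots,x_k)\le C^kk^{k/2}\prod_i n(x_i)$ and $|\rho_N'|\le CNr^{\alpha-1}$. If $T<4$, then $\rho_N\le C\varepsilon^{-1}e^{-d/\varepsilon}$ outside $I$.*
2. *At a singular point $\theta_*$, the functions $\xi\mapsto\varepsilon\rho_N(\theta_*+\varepsilon\xi)$ are relatively compact for locally uniform convergence, and each limit point is positive almost everywhere.*
3. *Let $T\le4$, $p\in C_c^\infty(I)$ and $L>0$. Let $h_N$ be uniformly bounded Borel functions which vanish outside $\{d\le L\varepsilon\}$. Then $(\bar S_N(p),S_N(h_N))$ is tight, and its limit points have independent coordinates.*

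For $T=4$, we measure the jump of $f$ at the cusp by
$$j_s(f)=\frac1s\int_0^s\big(f(\pi+t)-f(\pi-t)\big)\,dt.$$

**Proposition 3.2.** *For $f\in H^{1/2}(\mathbb U)$, one has $\operatorname{Var}S_N(f)\le C[f]_{\mathbb U}^2$. If $T=4$ and $f\in H^{1/2}(I)$, then*
$$\operatorname{Var}S_N(f)\le C\big([f]_I^2+j_\varepsilon(f)^2\big).$$

**Proposition 3.3.**

1. *If $f$ is Borel and $S_N(f)-c_N$ is tight, then $f|_I\in H^{1/2}(I)$. If this sequence converges to $\mathcal N(0,\sigma^2)$, then $[f]_I\le C\sigma$.*
2. *Let $f_N$ be Borel functions such that $S_N(f_N)-c_N\to0$ in probability along a subsequence. Let $\theta_*$ be a singular point and $a\in\mathbb R$. Then, along this subsequence,*
$$f_N(\theta_*+\varepsilon(\xi+a))-f_N(\theta_*+\varepsilon\xi)\to0$$
*in measure on bounded sets of $\xi$.*
3. *If $T<4$, the probability that all eigenangles lie in $I$ is bounded away from $0$.*

We use the following classical facts on Sobolev spaces (see [LiM, Chapter 1]). Smooth functions are dense in $H^{1/2}(\mathbb U)$, and $C_c^\infty(I)$ is dense in $H^{1/2}(I)$. Even reflection and multiplication by a smooth function are bounded on $H^{1/2}$. In particular, for $T<4$ one can choose $\tilde f$ with $[\tilde f]_{\mathbb U}\le C[f]_I$. We also use the Sobolev embedding $H^{3/8}\subset L^8$. Finally, if $f_B$ is the mean of $f$ on an interval $B$, then
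$$\frac1{|B|}\int_B(f-f_B)^2\le[f]_B^2. \tag{3.1}$$
The right-hand side tends to $0$ with $|B|$ when $B$ lies in a domain on which $f$ is $H^{1/2}$.

*Proof of Theorem 2.3.* **Sufficiency.** By Theorem 2.1, Proposition 3.2 and Fatou's lemma, $\sigma_T(p)\le C[p]_{\mathbb U}^2$ for smooth $p$, and $\sigma_4(p)\le C[p]_I^2$. Hence $\sigma_T$ extends to $H^{1/2}(\mathbb U)$, and $\sigma_4$ to $H^{1/2}(I)$. For $T=4$ and $f\in H^{1/2}(I)$, (3.1) gives
$$\operatorname{osc}_s(f)=2\min(1,|j_s(f)|)+o(1). \tag{3.2}$$

Suppose that $f\in H^{1/2}(\mathbb U)$, or that $T=4$ and $f\in\mathcal G_4$. By Proposition 3.2, there are smooth functions $p$ for which both $\sigma_T(f-p)$ and $\limsup_N\operatorname{Var}S_N(f-p)$ are arbitrarily small. Therefore $\bar S_N(f)\to\mathcal N(0,\sigma_T(f))$.

Now let $T<4$, $f\in\mathcal G_T$ and $h=f-\tilde f$. This function vanishes on $I$, and $\operatorname{osc}_s(h)\to0$ by (3.1). Thus $h(\pm\Theta+\varepsilon\xi)\to0$ in measure on bounded sets. Proposition 3.1(1) gives $\mathbb ES_N(\min(1,|h|))\to0$, so $S_N(h)\to0$ in probability. If $f$ is bounded, we may choose $\tilde f$ bounded, and the convergence holds in $L^1$.

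The same argument shows that $\sigma_T(h)=0$ for every $h\in H^{1/2}(\mathbb U)$ which vanishes on $I$. This proves assertion 2, the lower bound coming from Proposition 3.3(1) for smooth functions and from density. Assertion 3 follows by taking linear combinations.

**Necessity.** The statement on tightness is Proposition 3.3(1). Assume that $S_N(f)-c_N$ has a Gaussian limit and that $T\le4$. Then $f|_I\in H^{1/2}(I)$. It remains to prove $\operatorname{osc}_\varepsilon(f)\to0$. This suffices, because $\operatorname{osc}_s\le(s'/s)^2\operatorname{osc}_{s'}$ for $s\le s'$. We use Cramér's theorem: if the sum of two independent variables is Gaussian, then so is each of them.

*The case $T<4$.* Let $h=f-\tilde f$. Up to a centring, $S_N(h)$ is tight. For any $t_N\to0$, apply Proposition 3.3(2) to $t_Nh$, with a shift $a$ which brings the points under consideration into $I$. It shows that $t_Nh(\pm\Theta+\varepsilon\xi)\to0$ in measure on bounded sets. Hence, for every $L$,
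$$\lim_{R\to\infty}\limsup_N\big|\{\xi\in[-L,L]:|h(\pm\Theta+\varepsilon\xi)|>R\}\big|=0.$$
Take $L$ and then $R$ large. By Proposition 3.1(1), for large $N$, the variable $S_N(h)$ equals $S_N(h\mathbf 1_{|h|\le R}\mathbf 1_{d\le L\varepsilon})$ with probability as close to $1$ as we wish. Moreover, $\bar S_N(\tilde f-p)$ has a Gaussian limit whose variance is as small as we wish for a suitable $p\in C_c^\infty(I)$.

By Proposition 3.1(3), the pair $(\bar S_N(\tilde f),S_N(h))$ is therefore tight, and each limit point $(X,Y)$ has independent coordinates. Since $X+Y$ is Gaussian, so is $Y$. But $Y$ has an atom at $0$ by Proposition 3.3(3), so $Y=0$. Thus $S_N(h)\to0$ in probability. Proposition 3.3(2) now gives $h(\pm\Theta+\varepsilon\xi)\to0$ in measure on bounded sets, and $\operatorname{osc}_\varepsilon(f)\to0$ follows.

*The case $T=4$.* For $2\le L\le1/\varepsilon$, set
$$\chi_L(\pi+\varepsilon\xi)=\min\Big(1,1-\frac{\log\xi}{\log L}\Big)\quad\text{for }0<\xi<L,$$
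and $\chi_L=0$ elsewhere. Then $j_\varepsilon(\chi_L)=1$. Also $[\chi_L]_I^2\le C/\log L$, because the radial function on the plane with this profile has Dirichlet integral $2\pi/\log L$.

The variables $Y_N=\bar S_N(\chi_{\log N})$ are bounded in $L^2$. Consider a subsequence along which they converge in distribution to some $Y$. We claim that if $g\in H^{1/2}(I)$ and $j_\varepsilon(g)\to j$ along this subsequence, then
$$\bar S_N(g)\to X+jY,\qquad X\sim\mathcal N(0,\sigma_4(g))\text{ independent of }Y. \tag{3.3}$$
Indeed, for $p\in C_c^\infty(I)$, Proposition 3.2 gives
$$\limsup\operatorname{Var}S_N(g-p-j\chi_L)\le C\Big([g-p]_I^2+\frac{j^2}{\log L}\Big),\qquad \limsup\operatorname{Var}\big(Y_N-\bar S_N(\chi_L)\big)\le\frac C{\log L}.$$
So (3.3) follows from Proposition 3.1(3), on letting $p\to g$ and $L\to\infty$.

Let us show that $Y$ is not Gaussian. By (2.1) and the Cauchy–Schwarz inequality,
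$$\sigma_4(p)\ge4\Big(\int p'\rho\Big)^2=4\Big(\int p\rho'\Big)^2.$$
The inequality between the extreme terms extends to $H^{1/2}(I)$, since $\rho'\in L^{8/7}$. For $g(x)=x$ on $(-\pi,\pi)$, it gives $\sigma_4(g)\ge4$. For this function, $j=-2\pi$ and $e^{iS_N(g)}=\det U_N(4)$. The argument of $\det U_N$ is a standard Brownian motion, so $\mathbb E\det U_N(4)=e^{-2}$. Thus (3.3) yields
$$e^{-2}=e^{-\sigma_4(g)/2}\,|\mathbb Ee^{2\pi iY}|,$$
which forces $|\mathbb Ee^{2\pi iY}|=1$. So $Y$ takes its values in a translate of $\mathbb Z$. It is not constant, by Proposition 3.3(2) applied to $\chi_{\log N}$ with $a=1$.

We return to $f$. The sequence $j_\varepsilon(f)$ is bounded. Otherwise, Proposition 3.3(2), applied along a subsequence to $f/j_\varepsilon(f)$ with $a=1$, would contradict (3.1). Let $j$ be a limit point of $j_\varepsilon(f)$. By (3.3) and Cramér's theorem, $jY$ is Gaussian, so $j=0$. We conclude by (3.2). ∎

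## 4. Estimates of the correlation kernel

This section is devoted to Proposition 3.1. We set $\hbar=T/N$ and
$$F_x(u)=e^{(u-x)^2/2\hbar}\sin^N\tfrac u2,\qquad H(u)=u+\tfrac T2\cot\tfrac u2,$$
so that $F_x'/F_x=(H-x)/\hbar$.

### 4.1. Integral formulae

For a function $G$ of two variables, write
$$\langle G\rangle_{x,y}=\frac1\hbar\iint\frac{F_y(v)}{F_x(u)}\,G(u,v)\,\frac{du}{2\pi i}\frac{dv}{2\pi i}.$$
Here $u$ runs counterclockwise over the unit circles centred at the points of $2\pi\mathbb Z$, and $v$ runs upwards over $\pi+i\mathbb R$.

**Lemma 4.1.** *The eigenangles form a determinantal process whose kernel is a projection, given by*
$$K(x,y)=\Big\langle\frac1{2\sin\frac{v-u}2}\Big\rangle_{x,y}. \tag{4.1}$$
*Moreover, with $m(u)=e^{iu}\sin^N\frac u2\big/\sin^N\frac{u-i\hbar}2$,*
$$(e^{i(x-y)}-1)K(x,y)=\langle B\rangle_{x,y},\qquad B(u,v)=\frac{m(u)/m(v)-1}{2\sin\frac{v-u}2}, \tag{4.2}$$
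$$\rho_N'(x)=-\frac N4\Big\langle\frac1{\sin\frac u2\sin\frac v2}\Big\rangle_{x,x}. \tag{4.3}$$

The kernel is multiplied by $(-1)^{N-1}$ when one variable is shifted by $2\pi$. This sign plays no role.

*Proof.* Let $\Lambda=\mathbb Z+\frac{N-1}2$, and let $\Lambda_0$ consist of its $N$ elements of modulus at most $\frac{N-1}2$. Let $(L_j)_{j\in\Lambda_0}$ be the Lagrange polynomials of $\Lambda_0$. The irreducible characters of $\mathsf U(N)$ are the functions $\det(e^{ik_a\theta_b})/\det(e^{ij\theta_b})$, indexed by the subsets $\{k_1<\dots<k_N\}$ of $\Lambda$. Such a character has dimension $\det(L_j(k_a))$, and its eigenvalue for $-\Delta$ is $\frac1N(\sum k_a^2-\sum j^2)$.

By the character expansion of $Q_T$, Weyl's integration formula and the Cauchy–Binet identity, the density of $\theta$ is $\frac1{N!}\det(g_j(\theta_b))\det(h_j(\theta_b))$, where
$$g_j(x)=\frac1{2\pi}\sum_{k\in\Lambda}L_j(k)e^{-\hbar k^2/2+ikx},\qquad h_j(y)=e^{\hbar j^2/2-ijy}.$$
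These two families are biorthogonal. So the process is determinantal, with the projection kernel $K(x,y)=\sum_jg_j(x)h_j(y)$ (see [Bo]).

For an entire function $G$, one has
$$\sum_je^{-ijv}(L_j(i\partial)G)(0)=\oint_{|u|=1}\frac{\sin^N\frac v2}{\sin^N\frac u2}\,\frac{G(u)}{2\sin\frac{v-u}2}\,\frac{du}{2\pi i}.$$
Indeed, the residue at $u=0$ is a linear combination of the $e^{-ijv}$, $j\in\Lambda_0$. Comparing it with the residue at $u=v$ for small $v$ shows that it equals $G(v)+O(v^N)$. These two properties characterize the left-hand side.

We apply this to
$$G(u)=\frac1{2\pi}\sum_{k\in\Lambda}e^{-\hbar k^2/2+ik(x-u)}=\frac1{\sqrt{2\pi\hbar}}\sum_{l\in\mathbb Z}(-1)^{l(N-1)}e^{-(x+2\pi l-u)^2/2\hbar},$$
for which $(L_j(i\partial)G)(0)=g_j(x)$. Integration against $e^{(v-y)^2/2\hbar}dv/(i\sqrt{2\pi\hbar})$ turns $e^{-ijv}$ into $h_j(y)$. Translating $u$ by $2\pi l$ in the $l$-th term absorbs the sign and gives (4.1).

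Since $F_x(u-i\hbar)=e^{ix-\hbar/2}F_x(u)/m(u)$, translating both variables by $-i\hbar$ gives (4.2).

Finally, differentiating $K(x,x)$ inserts a factor $(u-v)/\hbar$ in (4.1). Inserting $H(v)-H(u)$ gives $0$, because the integral is invariant under a small common translation of $u$ and $v$. Hence (4.3) follows from
$$u-v+H(v)-H(u)=-\frac T2\,\frac{\sin\frac{v-u}2}{\sin\frac u2\sin\frac v2}.\qquad∎$$

As $m$ is $2\pi$-periodic, the integrands in (4.2) and (4.3) have no pole on $v-u\in2\pi\mathbb Z$, and they are entire in $v$. The two contours can thus be deformed independently.

### 4.2. The choice of the contours

One has
$$\operatorname{Im}H(a+ib)=b\Big(1-T\sum_{l\in\mathbb Z}|a+ib-2\pi l|^{-2}\Big). \tag{4.4}$$
The bracket increases with $b>0$. So it has the sign of $b-\beta(a)$, for a continuous periodic function $\beta\ge0$, which is positive exactly when $4\sin^2\frac a2<T$. The function $H$ is real on the graph $\Gamma$ of $\beta$.

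At a non-real point $u=a+i\beta$ of $\Gamma$, one has $\operatorname{Re}H'(u)=2T\beta^2\sum_l|u-2\pi l|^{-4}>0$. At a real point of $\Gamma$, $H'(a)=1-T/(4\sin^2\frac a2)\ge0$. Equality holds only at $\pm u_*$ modulo $2\pi$, where $u_*=2\arcsin\frac{\sqrt T}2$ and $H(u_*)=\Theta$. Away from these points, $dH/da=|H'|^2/\operatorname{Re}H'>0$ along $\Gamma$.

Thus $H$ is a homeomorphism from $\Gamma$ onto $\mathbb R$. We denote its inverse by $\omega(x)=a(x)+ib(x)$, and note that $a(x)$ is increasing. Biane's description of the limiting density [B2] reads $\rho=b/(\pi T)$ in these coordinates. Near $u_*$,
$$H(u_*+\zeta)=\begin{cases}\Theta+\kappa\zeta^2+O(\zeta^3),\ \ \kappa>0,&\text{if }T<4,\\ \pi-\zeta^3/12+O(\zeta^5)&\text{if }T=4.\end{cases} \tag{4.5}$$
Hence $|\omega(x)-u_*|\asymp d(x)^\alpha$ for $x$ near $\Theta$. The non-real part of $\Gamma$ leaves $u_*$ vertically if $T<4$, and in the directions $e^{i\pi/3}$ and $e^{2i\pi/3}$ if $T=4$. On $I$, we have $b\asymp d^\alpha$, $|\omega'|\asymp d^{\alpha-1}$ and $|\omega''|\le Cd^{\alpha-2}$.

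Set $\Phi_x=\hbar\log|F_x|$. This function does not depend on $N$.

**Lemma 4.2.** *For each real $x$, there are contours $\mathcal U_x$ and $\mathcal V_x$ with the following properties, uniformly in $x$.*

1. *They are symmetric about $\mathbb R$, stay at distance at least $c$ from $2\pi\mathbb Z$, and have length at most $Ct$ in any disc of radius $t$. The first lies in a horizontal strip and winds once around each point of $2\pi\mathbb Z$. The second goes from $-i\infty$ to $i\infty$ in a vertical strip.*
2. *Let $z$ lie on the upper half of one of them, and set $t=|z-\omega(x)|$. Then*
$$\pm\big(\Phi_x(z)-\Phi_x(\omega(x))\big)\ge ct^2\min(1,d(x)^\alpha+t)^{1/\alpha-1}, \tag{4.6}$$
*with the sign $+$ on $\mathcal U_x$ and the sign $-$ on $\mathcal V_x$.*
3. *If $T<4$ and $x\notin I$, then $t\ge c\,d(x)^{1/2}$ on $\mathcal U_x$.*

*Proof.* By periodicity and symmetry, we may assume that $0\le x\le\pi$. Along $\Gamma$, $d\Phi_x/da=H-x$. Along a vertical line, $d\Phi_x/db=-\operatorname{Im}H$. So $\omega(x)$ is the strict minimum of $\Phi_x$ on $\Gamma$, and its strict maximum on the half-line $a(x)+i\mathbb R_+$. On both curves, $|\Phi_x|$ grows quadratically at infinity.

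Our first choice for $\mathcal U_x$ is the closure of the non-real part of $\Gamma\cup\bar\Gamma$. For $\mathcal V_x$ we take the vertical line through $\omega(x)$. If necessary, it makes a detour around a small fixed disc centred at $0$, on which $\Phi_x$ is very negative. When $d(x)\ge d_0>0$, both extrema are non-degenerate, and the assertions follow by compactness.

The same choice works for $T=4$ and $x$ near $\pi$. In this case $\beta$ is Lipschitz, and $dH/da\asymp\operatorname{dist}(a,\pi+2\pi\mathbb Z)^2$ along $\Gamma$. Integrating twice gives (4.6) on $\mathcal U_x$. By (4.4), for $a$ near $\pi$ and bounded $b$, the ratio of $\operatorname{Im}H(a+ib)$ to $b(b^2-\beta(a)^2)$ lies between two positive constants. Integrating once gives (4.6) on $\mathcal V_x$.

There remains the case where $T<4$ and $d(x)\le d_0$. Let $\zeta=\omega(x)-u_*$ and $\lambda=|\zeta|$. By (4.5),
$$\Phi_x(\omega+z)-\Phi_x(\omega)=\kappa\operatorname{Re}\big(\zeta z^2+z^3/3\big)+O\big(|z|^2(\lambda+|z|)^2\big).$$
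In the upper half of a small fixed disc $|u-u_*|\le r_0$, we choose the contours as follows.

* If $x<\Theta$, then $\zeta=i\lambda+O(\lambda^2)$. We take $z=se^{2i\pi/3}$ for $\mathcal U_x$ and $z=se^{i\pi/3}$ for $\mathcal V_x$, with $s\ge-2b(x)/\sqrt3$. The main term is $\pm\kappa s^2(\frac{\sqrt3}2\lambda+\frac s3)$.
* If $x\ge\Theta$, then $\zeta=\lambda$. For $\mathcal V_x$ we take $z=se^{i\pi/3}$, $s\ge0$, and the main term is $-\kappa s^2(\frac\lambda2+\frac s3)$. For $\mathcal U_x$ we take $\omega+z=u_*+se^{2i\pi/3}$, $s\ge0$. Then $|z|\asymp s+\lambda$, and the main term is $\kappa(\frac{s^3}3+\frac{\lambda^2s}2+\frac{2\lambda^3}3)$.

For $r_0$ and $d_0$ small, this proves the estimates inside the disc.

To continue the contours, consider first $x=\Theta$. The function $\vartheta\mapsto\Phi_\Theta(u_*+r_0e^{i\vartheta})-\Phi_\Theta(u_*)$ equals $\frac\kappa3r_0^3\cos3\vartheta+O(r_0^4)$ in the $C^1$ norm. So it changes sign exactly once on $[\frac\pi3,\frac{2\pi}3]$, from negative to positive. It is negative where the vertical line through $u_*$ meets this arc, and positive where $\Gamma$ meets it. We can therefore follow the circle, with the required strict signs, until we reach the contours of our first choice for $x=\Theta$. By compactness and quadratic growth, (4.6) persists on these outer parts for $d(x)\le d_0$, once $d_0$ is small. ∎

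### 4.3. A pointwise bound

Set $W(x)=|F_x(\omega(x))|$, $\omega_+=\omega$, $\omega_-=\bar\omega$, and $\delta=(r^{\alpha-1}/N)^{1/2}$. Then $\delta\le r^\alpha$ and $d^\alpha+\delta\asymp r^\alpha$. By (4.6), on the upper and lower halves of $\mathcal U_x$ and $\mathcal V_y$,
$$\frac{W(x)}{|F_x(u)|}\le Ce^{-c|u-\omega_\pm(x)|^2/\delta(x)^2},\qquad\frac{|F_y(v)|}{W(y)}\le Ce^{-c|v-\omega_\pm(y)|^2/\delta(y)^2}. \tag{4.7}$$

The kernel $\tilde K(x,y)=K(x,y)W(x)/W(y)$ defines the same process as $K$. We compare it with
$$M(x,y)=\begin{cases}\big(\|x-y\|+1/n(x)\big)^{-1}&\text{if }\|x-y\|\le r(x)/2,\\ \|x-y\|^{-\alpha}\big(r(x)r(y)\big)^{(\alpha-1)/2}&\text{otherwise.}\end{cases}$$
In the first case $r(x)\asymp r(y)$. In the second, $\|x-y\|\ge c(r(x)+r(y))$. Hence $M(x,y)\asymp M(y,x)$ and $M(x,y)^2\le Cn(x)n(y)$. For $0<\gamma<1$, the integral of $r^{-\gamma}$ over an arc of length $t$ is $O(t^{1-\gamma})$. Summing over dyadic values of $\|x-y\|$, we get
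$$\int M(x,y)^2dy\le Cn(x),\qquad\int M(x,y)r(y)^{-1/2}dy\le C(\log N)\,r(x)^{-1/2}. \tag{4.8}$$

**Lemma 4.3.** *One has $|\tilde K|\le CM$. If $T<4$ and $x\notin I$, then $K(x,x)\le Cn(x)e^{-c(d(x)/\varepsilon)^{3/2}}$.*

*Proof.* At a fixed positive distance from $2\pi\mathbb Z$, we have $m=e^{iH}(1+O(\hbar))$ uniformly. Using Cauchy's estimate when $v-u$ is close to $2\pi\mathbb Z$, we obtain on $\mathcal U_x\times\mathcal V_y$
$$B=B_0+O(\hbar e^{|\operatorname{Im}v|}),\qquad B_0(u,v)=\frac{e^{i(H(u)-H(v))}-1}{2\sin\frac{v-u}2}=O(e^{|\operatorname{Im}v|}). \tag{4.9}$$
By (4.5), the holomorphic function $B_0$ vanishes to order $\frac1\alpha-1$ at $\pm(u_*,u_*)$. We use this fact when $x$ and $y$ are close to the same singular point. Otherwise, $r(x)+r(y)+\|x-y\|\asymp1$. In both cases, (4.7) gives
$$\frac{W(x)}{W(y)}|\langle B\rangle_{x,y}|\le C\big(r(x)r(y)\big)^{(\alpha-1)/2}\big(r(x)+r(y)+\|x-y\|\big)^{1-\alpha}. \tag{4.10}$$
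By (4.2), this proves the first assertion when $\|x-y\|\ge1/n(y)$.

Now fix $y$ and let $a=a(y)$. The entire function
$$Z(x)=e^{((x-a)^2-(y-a)^2)/2\hbar}\langle B\rangle_{x,y}=\big\langle e^{(x-y)(u-a)/\hbar}B\big\rangle_{y,y}$$
vanishes at $y$. For complex $x$ with $|x-y|\le2/n(y)$, the last exponent has modulus at most $C(1+|u-\omega_\pm(y)|/\delta(y))$. So the proof of (4.10) gives $|Z|\le C$ on this disc. By the Schwarz lemma, $|Z(x)|\le Cn(y)|x-y|$.

Since $(\log W)'(x)=(x-a(x))/\hbar$ and $a(\cdot)$ is increasing, we have for real $x$
$$W(x)/W(y)\le e^{((x-a)^2-(y-a)^2)/2\hbar}.$$
Thus $|\tilde K(x,y)|\le Cn(y)\le CM(x,y)$ when $|x-y|\le1/n(y)$.

If $T<4$ and $y\notin I$, Lemma 4.2(3) provides an extra factor $e^{-cd(y)/\delta(y)^2}$ in the bound on $Z$. As $d/\delta^2\ge(d/\varepsilon)^{3/2}$, the second assertion follows. ∎

### 4.4. Proof of Proposition 3.1

*First assertion.* The bounds on the correlation functions follow from Lemma 4.3 and Hadamard's inequality. By (4.3) and (4.7), $|\rho_N'|\le CN^2\delta^2=CNr^{\alpha-1}$.

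*Second assertion.* By symmetry, we take $\theta_*=\Theta$. In (4.3) with $x=\Theta+\varepsilon\xi$, use the contours $\mathcal U_\Theta$ and $\mathcal V_\Theta$, and magnify both variables by $\varepsilon^{-\alpha}$ around $u_*$. By (4.5), (4.7) and dominated convergence, $\varepsilon^2\rho_N'(\Theta+\varepsilon\xi)$ converges locally uniformly to a non-zero multiple of
$$\int e^{-(P(z)-\xi z)/T}dz\cdot\int e^{(P(z)-\xi z)/T}dz.$$

For $T<4$, we have $P(z)=\kappa z^3/3$, and both factors are non-zero multiples of a rescaled Airy function. For $T=4$, we have $P(z)=-z^4/48$. The second integral is over $i\mathbb R$ and does not vanish at $\xi=0$. The first is over the four rays of arguments $\pm\frac\pi3,\pm\frac{2\pi}3$. After rotating them to $\pm\frac\pi4,\pm\frac{3\pi}4$, one sees that they make equal non-zero contributions to its derivative at $\xi=0$.

In both cases the limit is a non-zero entire function. Since $\varepsilon\rho_N(\Theta)$ is bounded, the functions $\varepsilon\rho_N(\Theta+\varepsilon\xi)$ are relatively compact. Their limit points are analytic, non-negative and non-constant, hence positive almost everywhere.

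*Third assertion.* Both variables have exponential moments of every order, bounded in $N$. For $S_N(h_N)$, this follows from the first assertion. The variable $\bar S_N(p)$ is the final value of a continuous martingale with bounded bracket, by [LM, Proposition 3.1]. It is thus enough to show that all mixed cumulants tend to $0$.

By the cumulant formula for determinantal processes (see [So]), a mixed cumulant is a fixed linear combination of traces $\operatorname{Tr}(g_1\tilde K\cdots g_k\tilde K)$. Each $g_i$ is a non-empty product of factors $p$ and $h_N$, and both functions occur. For large $N$, $ph_N=0$. So a non-zero trace contains a factor $\tilde K$ going from the support of $p$ to $\{d\le L\varepsilon\}$, and another going back. By Lemma 4.3, each has Hilbert–Schmidt norm $O(\varepsilon^{\alpha/2})$. The other factors $\tilde K$ have operator norm $O(\log N)$, by (4.8) and the Schur test. The trace is therefore $O(\varepsilon^\alpha\log^kN)$. ∎

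## 5. Upper bounds on the variance

In this section, we prove Proposition 3.2. Set $\mathcal K(x,y)=K(x,y)K(y,x)$. Since $K$ is a projection,
$$\operatorname{Var}S_N(f)=\frac12\iint(f(x)-f(y))^2\mathcal K(x,y)\,dx\,dy,\qquad|\mathcal K|\le CM^2. \tag{5.1}$$
With (4.8), this gives an estimate which will serve in Section 6:
$$\operatorname{Var}S_N(f)\le CN\|f\|_2^2. \tag{5.2}$$

### 5.1. Functions on the circle

The first half of Proposition 3.2 follows from (5.1) and the next lemma.

**Lemma 5.1.** *One has $\iint(f(x)-f(y))^2M(x,y)^2\,dx\,dy\le C[f]_{\mathbb U}^2$.*

*Proof.* Only the case $T\le4$ and the region $\|x-y\|>r(x)/2$ need an argument. Let $t$ be dyadic. The pairs of this region with $t/2<\|x-y\|\le t$ lie in $A\times A$, where $A$ is the set of points within $3t$ of one of the singular points. For these pairs,
$$M^2\le Ct^{-2}(t/d(x))^{1-\alpha}(t/d(y))^{1-\alpha}.$$
We use Hölder's inequality, noting that $\frac43(1-\alpha)<1$, and then the embedding $H^{3/8}\subset L^8$. Up to constant factors, the contribution of these pairs is at most
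$$\frac1t\int_A(f-f_A)^2\Big(\frac td\Big)^{1-\alpha}\le C\Big(\frac1t\int_A(f-f_A)^8\Big)^{1/4}\le C\iint_{A^2}\frac{(f(x)-f(y))^2}{\|x-y\|^2}\Big(\frac{\|x-y\|}t\Big)^{1/4}dx\,dy.$$
Since $\|x-y\|\le6t$ on $A^2$, the sum over $t$ is at most $C[f]_{\mathbb U}^2$. ∎

### 5.2. A cancellation at the cusp

Let $T=4$. For a function with a jump at $\pi$, the bound $|\mathcal K|\le CM^2$ only gives a variance $O(\log N)$. The following lemma removes the logarithm.

**Lemma 5.2.** *For $0<t<1$,*
$$\Big|\int_0^1\mathcal K(\pi-s,\pi+t)\,ds\Big|\le C\big(\varepsilon^{1/3}(t+\varepsilon)^{-4/3}+t^{-2/3}\big).$$

*Proof.* For $t\le\varepsilon$, use (4.8). Let $t\ge\varepsilon$, and set $x=\pi-s$, $y=\pi+t$. The range $s\le\varepsilon$ contributes $O(\varepsilon^{1/3}t^{-4/3})$. For $s\ge\varepsilon$, we have $M^2\asymp(st(s+t))^{-2/3}$. With $\eta=(\varepsilon/s)^{2/3}+(\varepsilon/t)^{2/3}$, this gives
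$$\int_\varepsilon^1\eta M^2\,ds\le C\varepsilon^{1/3}t^{-4/3}. \tag{5.3}$$
It is thus enough to know $\tilde K$ up to an error $O(\eta M)$.

Split each contour in (4.2) into its two halves, indexed by $\mu,\nu\in\{+,-\}$. On each of the four pieces, replace $B$ by
$$B_0(\omega_\mu(x),\omega_\nu(y))=\frac{e^{i(x-y)}-1}{2\sin\frac{\omega_\nu(y)-\omega_\mu(x)}2}.$$
The gradient of $B_0$ vanishes at $(\pi,\pi)$. By (4.7) and (4.9), the resulting error on $\tilde K$ is at most
$$CM\Big(\frac{\delta(x)+\delta(y)}{(s+t)^{1/3}}+\frac\hbar{(s+t)^{2/3}}\Big)\le C\eta M.$$

The integrals now factorize. For $|z|\le cs^{1/3}$,
$$\log\frac{F_x(\omega(x)+z)}{F_x(\omega(x))}=\frac{z^2}{2\hbar\omega'(x)}+O(Ns^{1/3}|z|^3),$$
and the rest of each half-contour is controlled by (4.7). So Laplace's method applies, with relative error $O(Ns^{1/3}\delta(x)^3)=O((\varepsilon/s)^{2/3})$. The same holds at $y$. We obtain
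$$\tilde K(x,y)=\sum_{\mu,\nu}\frac{\mathsf u_\mu(x)\mathsf v_\nu(y)}{2\sin\frac{\omega_\nu(y)-\omega_\mu(x)}2}+O(\eta M), \tag{5.4}$$
where
$$\mathsf u_+=i\sqrt{\omega'/2\pi}\;e^{-i\vartheta},\qquad\mathsf v_+=\sqrt{\omega'/2\pi}\;e^{i\vartheta},\qquad\mathsf u_-=\overline{\mathsf u_+},\qquad\mathsf v_-=\overline{\mathsf v_+}.$$
Here $\vartheta(x)=\arg F_x(\omega(x))$, so that $\vartheta'=-b/\hbar$. Formula (5.4) also holds with $x$ and $y$ exchanged.

We have $0<a(\pi-1)\le a(x)<\pi<a(y)\le a(\pi+1)<2\pi$ and $a(y)-a(x)\asymp(s+t)^{1/3}$. So the sines in (5.4) have modulus at least $c(s+t)^{1/3}$, and each term is $O(M)$. Multiplying the two expansions gives sixteen terms, each containing a factor $\mathsf u_\mu(x)\mathsf v_{\mu'}(x)$.

The terms with $\mu\ne\mu'$ have the form $A(s)e^{\pm2i\vartheta(x)}$, with $|A|+s|A'|\le CM^2$. Moreover, $s|\vartheta'|\asymp(s/\varepsilon)^{4/3}$ and $s|\vartheta''|\le C|\vartheta'|$. One integration by parts and (5.3) show that their integrals over $[\varepsilon,1]$ are $O(\varepsilon^{1/3}t^{-4/3})$.

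For fixed indices $\nu,\nu'$ at $y$, the two terms with $\mu=\mu'$ add up to
$$\frac i{2\pi}\mathsf v_\nu(y)\mathsf u_{\nu'}(y)\big(\omega_+'(x)G(\omega_+(x))-\omega_-'(x)G(\omega_-(x))\big),\qquad G(z)=\frac1{4\sin\frac{\omega_\nu(y)-z}2\,\sin\frac{z-\omega_{\nu'}(y)}2}.$$
We may extend the integration to $0<s<1$, at the cost of $O(\varepsilon^{1/3}t^{-4/3})$. The bracket then integrates to $\int G(z)dz$, along a path which goes from $\omega_+(\pi-1)$ through $\pi$ to $\omega_-(\pi-1)$. Now $G$ is holomorphic on the strip $a(\pi-1)\le\operatorname{Re}z\le\pi$. So this path can be replaced by the vertical segment with the same ends, on which $G$ is bounded uniformly in $t$. The factor in front is $O(t^{-2/3})$, and the lemma follows. ∎

*End of the proof of Proposition 3.2.* We may assume that $f$ has mean zero. Let $\chi$ be an even smooth function, equal to $1$ near $\pi$ and supported in $\{d\le\frac12\}$. Let $f_o$ be the odd part of $\chi f$. Then $[f-f_o]_{\mathbb U}\le C[f]_I$ by even reflection, so Lemma 5.1 takes care of $f-f_o$.

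Define an even function $g$ by $g(\pi\pm t)=f_o(\pi+t)$ for $0<t<\pi$. It satisfies $[g]_{\mathbb U}+\|g\|_8\le C[f]_I$, and its mean on $(\pi,\pi+\varepsilon)$ is $\frac12j_\varepsilon(f)$.

We have $(f_o(x)-f_o(y))^2=(g(x)-g(y))^2$, unless $x$ and $y$ are within distance $1$ of $\pi$ and on opposite sides of it. In that case,
$$(f_o(x)-f_o(y))^2=2g(x)^2+2g(y)^2-(g(x)-g(y))^2.$$
The law of $\theta$ is invariant under $\theta\mapsto-\theta$, so $\mathcal K(\pi-s,\pi+t)$ is symmetric in $(s,t)$. By (5.1) and the two lemmas,
$$\operatorname{Var}S_N(f_o)\le C[g]_{\mathbb U}^2+C\int_0^1g(\pi+t)^2\big(\varepsilon^{1/3}(t+\varepsilon)^{-4/3}+t^{-2/3}\big)dt.$$
The second weight contributes $O(\|g\|_8^2)$. By (3.1), the quadratic mean of $g$ on $(\pi,\pi+2^k\varepsilon)$ is at most $|j_\varepsilon(f)|+C(k+1)[g]_{\mathbb U}$. So the first weight contributes at most
$$C\sum_{k\ge0}2^{-k/3}\big(j_\varepsilon(f)^2+(k+1)^2[g]_{\mathbb U}^2\big),$$
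which is the required bound. ∎

## 6. Displacement of the eigenvalues

This section is devoted to Proposition 3.3.

### 6.1. Two comparison lemmas

Hamilton's inequality [Ha] concerns a compact Riemannian manifold with non-negative sectional curvature and parallel Ricci tensor. It states that a positive solution of $\partial_tu=\Delta u$ for $t>0$ satisfies $\nabla^2\log u\ge-\frac1{2t}\mathbf g$, where $\mathbf g$ is the metric. These hypotheses hold for a bi-invariant metric, so $\nabla^2\log Q_T\ge-\frac1T\mathbf g$.

Let $D$ be the density of $\theta$. It is proportional to $Q_T(\operatorname{diag}e^{i\theta})\prod_{j<k}\sin^2\frac{\theta_j-\theta_k}2$. For $z\in\mathbb R^N$, the curve $t\mapsto\operatorname{diag}e^{i(\theta+tz)}$ is a geodesic of squared speed $N|z|^2$. Therefore
$$\frac{D(\theta+z)D(\theta-z)}{D(\theta)^2}\ge e^{-N|z|^2/T}\prod_{j<k}\Bigg(1-\frac{\sin^2\frac{z_j-z_k}2}{\sin^2\frac{\theta_j-\theta_k}2}\Bigg)^2. \tag{6.1}$$

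We first move all the eigenangles along a vector field. For a Lipschitz function $v$ on $\mathbb U$, set
$$\mathcal I_N(v)=\int(v'^2+Nv^2)\,n+\iint\frac{(v(x)-v(y))^2}{\|x-y\|^2}\,n(x)n(y)\,dx\,dy.$$

**Lemma 6.1.** *Assume that $|v'|\le\frac12$, and let $\psi=\mathrm{id}+v$ act on each coordinate. For every Borel set $A\subset\mathbb U^N$ and every $R>0$,*
$$\mathbb P(\psi(\theta)\in A)\le C\,\mathcal I_N(v)/R+e^R\,\mathbb P(\theta\in A)^{1/2}.$$

*Proof.* The functions $D_\pm(\theta)=D(\theta\pm v(\theta))\prod_j(1\pm v'(\theta_j))$ are probability densities. With $z_j=v(\theta_j)$, the quotients of squared sines in (6.1) are at most $\frac12$. Hence $D\le e^{\mathcal J}\sqrt{D_+D_-}$, where
$$\mathcal J=C\sum_j\big(v'(\theta_j)^2+Nv(\theta_j)^2\big)+C\sum_{j\ne k}\frac{(v(\theta_j)-v(\theta_k))^2}{\|\theta_j-\theta_k\|^2}.$$
By Proposition 3.1(1), $\mathbb P(\mathcal J>R)\le C\mathcal I_N(v)/R$. On $\{\mathcal J\le R\}$, use the Cauchy–Schwarz inequality and the identity $\int\mathbf 1_A(\psi(\theta))D_+(\theta)d\theta=\mathbb P(\theta\in A)$. ∎

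Next, we move a single eigenangle.

**Lemma 6.2.** *Assume that $S_N(f_N)-c_N\to0$ in probability along a subsequence. Let $a_N\in\mathbb R$ and Borel sets $B_N\subset\mathbb U$ be such that $\int_{B_N}n$ and $|a_N|\sup_{B_N}n$ are bounded. Assume that $|f_N(x+a_N)-f_N(x)|>\eta$ on $B_N$, for a fixed $\eta>0$. Then $\int_{B_N}\rho_N\to0$ along this subsequence.*

*Proof.* We write $a$ and $B$ for $a_N$ and $B_N$, and $(e_j)$ for the canonical basis of $\mathbb R^N$. By (6.1),
$$D(\theta)\le e^{\mathcal J_j}\sqrt{D(\theta+ae_j)D(\theta-ae_j)},\qquad\mathcal J_j=\frac{Na^2}{2T}+\sum_{k\ne j}\phi(\theta_k-\theta_j),$$
where $\phi(z)$ is the negative part of $\log|1-\sin^2\frac a2/\sin^2\frac z2|$.

For $x\in B$, we have $|a|\le C/n(x)\le C\varepsilon$. Thus $Na^2\le C$, and $n(x+z)\le Cn(x)$ for $|z|\le2|a|$. Consequently,
$$\int\phi(z)n(x+z)\,dz\le C|a|n(x)+CN\int_{|z|>2|a|}\frac{a^2}{z^2}(r(x)+|z|)^\alpha dz\le C.$$
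Proposition 3.1(1) then gives $\mathbb E\sum_j\mathbf 1_B(\theta_j)\mathcal J_j\le C$. It also shows that the numbers $X,X_+,X_-$ of eigenangles in $B$, $B+a$, $B-a$ are bounded in $L^2$.

Let $A=\{|S_N(f_N)-c_N|>\eta/2\}$. If $\theta_j\in B$, then $\theta$ or $\theta+ae_j$ belongs to $A$. We separate these two cases and the event $\{\mathcal J_j>R\}$. The Cauchy–Schwarz inequality gives
$$\int_B\rho_N=\mathbb EX\le\mathbb E[X\mathbf 1_A]+\frac CR+e^R\big(\mathbb E[X_+\mathbf 1_A]\;\mathbb EX_-\big)^{1/2}.$$
Since $\mathbb P(A)\to0$, it remains to let $N$ and then $R$ tend to infinity. ∎

*Proof of the last two assertions of Proposition 3.3.* The second assertion follows from Lemma 6.2, with $a_N=a\varepsilon$, and from Proposition 3.1(2).

For the third, use Proposition 3.1(1) to choose $L$ such that, with probability at least $\frac12$, all eigenangles are within $L\varepsilon$ of $I$. Let $v$ equal $\mp2L\varepsilon$ within $L\varepsilon$ of $\pm\Theta$, vanish on $\{d\ge5L\varepsilon\}$, and be affine in between. Then $\psi=\mathrm{id}+v$ sends the $L\varepsilon$-neighbourhood of $I$ into $I$. Moreover, $\mathcal I_N(v)$ is bounded, because $N\varepsilon^{1+\alpha}=1$ and $\alpha<1$. We conclude by Lemma 6.1, with $A=I^N$ and $R$ large. ∎

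### 6.2. Tightness implies regularity

We now prove the first assertion of Proposition 3.3. Assume that $S_N(f)-c_N$ is tight. Let $v$ and $\psi$ be as in Lemma 6.1, with $\mathcal I_N(v)\le\Lambda$, and set $h=f\circ\psi-f$.

Apply Lemma 6.1 to the event that $|S_N(f)-c_N|$ is large. It provides a number $R_\Lambda$ such that $\mathbb P(|S_N(h)|>R_\Lambda)\le\frac12$ for all large $N$ and all such $v$. If $S_N(f)-c_N\to\mathcal N(0,\sigma^2)$, then any $R_\Lambda>C_\Lambda\sigma$ will do, where $C_\Lambda$ depends only on $\Lambda$ and $T$. By (5.2) and Chebyshev's inequality, whenever $h\in L^2$,
$$|\mathbb ES_N(h)|\le R_\Lambda+C\sqrt N\,\|h\|_2. \tag{6.2}$$

On a compact subset $J$ of $I$, we have $|\rho_N'|\le C_JN$. So $\rho_N/N\to\rho$ locally uniformly in $I$, and $\rho_N\asymp N$ on $J$. In Steps 1, 2 and 4, constants may depend on $f$, on $J$ and on the cut-off functions.

**Step 1. Local integrability.** There exist $R,s_0>0$ such that
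$$|\{x\in J:|f(x+a)-f(x)|>R\}|\le s/20\qquad\text{whenever }|a|\le s\le s_0. \tag{6.3}$$
Otherwise, take counterexamples with $R\to\infty$ and $s\to0$. Set $N=\lfloor1/s\rfloor$ and $f_N=f/R$, and let $B_N$ be a subset of measure $s/20$ of the set above. Lemma 6.2 then contradicts $\rho_N\asymp N$.

We continue with the median argument of F. John and J.-O. Strömberg (see [St]). Let $\mathcal Q$ be a family of disjoint arcs of length $s\le s_0$ contained in $J$. Let $m_Q$ be a median of $f$ on $Q$. If $|f(x)-m_Q|>R$, then $|f(x)-f(y)|>R$ for at least half of the points $y\in Q$. Integrating (6.3) in $a$, we get
$$\sum_{Q\in\mathcal Q}|\{x\in Q:|f(x)-m_Q|>R\}|\le s/5.$$
In particular, the medians of the two halves of $Q$ are within $R$ of $m_Q$. Applying the same bound after $k$ bisections gives
$$\sum_{Q\in\mathcal Q}|\{x\in Q:|f(x)-m_Q|>(k+1)R\}|\le2^{-k}s.$$

It follows that $f\in L^2_{\rm loc}(I)$. Moreover, truncating $f-m_Q$ at $\pm R$ and subtracting means, we can write $f-f_Q=g+g_1$ on each $Q\in\mathcal Q$, where
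$$|g|\le2R,\qquad\int_Qg=0,\qquad\|g_1\|_2^2\le Cs.$$
We set $g=g_1=0$ outside the arcs.

**Step 2. Regularity at the scale $1/N$.** Take $s=1/N$. We claim that $e=N\|g\|_2^2$ is bounded, uniformly in $N$ and $\mathcal Q$. Suppose that $e\to\infty$ along a sequence. Fix $A>0$ and set $\eta=A/\sqrt e$.

Let $u$ vanish outside the arcs and at their ends, with $u'=\eta g$. Define $\psi=\mathrm{id}+v$ as the inverse of $\mathrm{id}+u$. It preserves each arc, and
$$\|v'\|_\infty\to0,\qquad N\|v'\|_2^2\le CA^2,\qquad\|v\|_2\le\|v'\|_2/N.$$
Since $n\le CN$ and $[v]_{\mathbb U}^2\le C\|v\|_2\|v'\|_2$, we get $\mathcal I_N(v)\le CA^2$.

With $G=g+g_1$, we have $h=G\circ\psi-G$, so $\sqrt N\|h\|_2\le C\sqrt e$. On the other hand, $|u|\le2R\eta/N$ and $|\rho_N'|\le CN$ on $J$. Hence, far enough along the sequence,
$$\mathbb ES_N(h)=\int G(y)\big(\rho_N(y+u(y))(1+u'(y))-\rho_N(y)\big)dy=\eta\int Gg\,\rho_N+O(\eta\|G\|_1)\ge cA\sqrt e.$$
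The constants $c$ and $C$ do not depend on $A$. For large $A$ this contradicts (6.2), and the claim is proved.

Thus $\sum_Q\int_Q(f-f_Q)^2\le C/N$. For $\chi\in C_c^\infty(I)$, set
$$\varpi_\chi(s)=\sup_{|a|\le s}\|(\chi f)(\cdot+a)-\chi f\|_2.$$
Using two grids of mesh $1/N$ shifted by half a mesh, we obtain
$$\varpi_\chi(s)\le C\sqrt s. \tag{6.4}$$

**Step 3. Smooth displacements.** For $w\in C_c^\infty(I)$, set $\|w\|_*^2=[w]_I^2+\int w^2/d$. Assume that $\|w\|_*\le1$, and take $v=V/N$ with $V=w/\rho$. Then
$$\lim_N\mathcal I_N(v)=\int V^2d^\alpha+\iint\frac{(V(x)-V(y))^2}{\|x-y\|^2}\,d(x)^\alpha d(y)^\alpha\,dx\,dy.$$
The first term is at most $C\int w^2/d$. For $x\in I$ and $\|x-y\|\le d(x)/2$, (2.2) gives
$$d(x)^\alpha|V(x)-V(y)|\le C|w(x)-w(y)|+C|w(x)|\,\|x-y\|/d(x).$$
So these pairs contribute $O(\|w\|_*^2)$. The pairs with $\|x-y\|>d(x)/2$ also satisfy $\|x-y\|>d(y)/3$, and they contribute at most $C\int V^2d^{2\alpha-1}\le C\int w^2/d$. Hence $\mathcal I_N(v)\le\Lambda_0$ for large $N$, where $\Lambda_0$ depends only on $T$.

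Next, $\mathbb ES_N(h)$ is the integral of $f$ against $(\rho_N\circ\psi^{-1})(\psi^{-1})'-\rho_N$. These functions are uniformly bounded and vanish outside the support of $w$. Testing them against smooth functions shows that they converge weakly to $-w'$. Since $f$ is locally integrable, $\mathbb ES_N(h)\to-\int fw'$.

Let $\chi\in C_c^\infty(I)$ equal $1$ on the support of $w$, so that $h=(\chi f)\circ\psi-\chi f$. Let $G$ be a mollification of $\chi f$ at the scale $s=\|v\|_\infty$. Then $\|\chi f-G\|_2+s\|G'\|_2\le C\varpi_\chi(s)$, and therefore $\|h\|_2\le C\varpi_\chi(s)$. By (6.2),
$$\Big|\int fw'\Big|\le R_{\Lambda_0}+C\liminf_N\sqrt N\,\varpi_\chi\big(\|w/\rho\|_\infty/N\big). \tag{6.5}$$

**Step 4. The last term of (6.5) vanishes.** Fix $\chi\in C_c^\infty(I)$, and let $(\gamma_k)$ be the Fourier coefficients of $\chi f$. Set
$$e_j=\sum_{2^j\le|k|<2^{j+1}}|k||\gamma_k|^2,\qquad E_m=\sum_{j<m}e_j,\qquad G_m(x)=-i\sum_{0<|k|<2^m}\operatorname{sgn}(k)\gamma_ke^{ikx}.$$
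By (6.4), the $e_j$ are bounded. If $E_m>0$, take $w=c\chi G_m/\sqrt{E_m}$. For a small $c>0$ independent of $m$, we have
$$\|w\|_*\le1,\qquad\|w\|_\infty\le C\sqrt m,\qquad\int fw'=2\pi c\sqrt{E_m}+O(1).$$
Apply (6.5) with a cut-off equal to $1$ on the support of $\chi$, and bound its last term by (6.4). This gives $\sqrt{E_m}\le Cm^{1/4}$.

By Parseval's identity, $2^i\varpi_\chi(2^{-i})^2\le C\sum_j2^{-|i-j|}e_j$. The sum of these quantities over $i<m$ is at most $C(E_m+1)=O(\sqrt m)$, so their lower limit is $0$. Since $\varpi_\chi(\lambda s)\le(1+\lambda)\varpi_\chi(s)$, the last term of (6.5) always vanishes. We have proved that
$$\Big|\int fw'\Big|\le R_{\Lambda_0}\|w\|_*\qquad\text{for all }w\in C_c^\infty(I). \tag{6.6}$$

**Step 5. Duality.** For $T>4$, take $\chi=1$ and $w=G_m$ in (6.6). This gives $[f]_{\mathbb U}\le CR_{\Lambda_0}$.

For $T\le4$, rescale $I$ to $(0,\pi)$ and expand $w=\sum_{k\ge1}w_k\sin kx$. Then $\|w\|_*^2\le C\sum kw_k^2$, because the pairs of points on opposite sides of $0$ or $\pi$ in the seminorm of the odd extension control $\int w^2/d$. By (6.6) and the Riesz representation theorem, there is a function $F=\sum_{k\ge1}F_k\cos kx$ such that
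$$\sum_kkF_k^2\le CR_{\Lambda_0}^2\qquad\text{and}\qquad\int fw'=\int Fw'\quad\text{for all }w\in C_c^\infty(I).$$
Thus $f-F$ is almost everywhere constant on $I$, and $[f]_I\le CR_{\Lambda_0}$.

In both cases $C$ depends only on $T$, so the bound $[f]_I\le C\sigma$ follows from the choice of $R_{\Lambda_0}$ allowed above. This completes the proof of Proposition 3.3, and with it that of Theorem 2.3. ∎

## 7. Dependence of the space of test functions on time

**Corollary 7.1.** *If $0<T<T'\le4<T''$, then*
$$\mathcal G_T\supsetneq\mathcal G_{T'}\supsetneq\mathcal G_{T''}=H^{1/2}(\mathbb U).$$

*Proof.* The function $\Theta_T$ is strictly increasing on $(0,4]$, so the closure of $I_T$ lies in $I_{T'}$. The inclusions then follow from (3.1). The indicator function of a closed arc of positive length contained in $(\Theta_T,\Theta_{T'})$ belongs to $\mathcal G_T$ but not to $\mathcal G_{T'}$.

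Finally, let $f(\pi+t)=\operatorname{sgn}(t)\,|\log|t||^{-1/2}$ for small $t$, with $f$ smooth away from $\pi$. This function is continuous. On each side of $\pi$, it is the profile of a radial function with finite Dirichlet integral, so $f\in\mathcal G_4$. However, the pairs of points on opposite sides of $\pi$ contribute at least $c\int_{0^+}\frac{dt}{t|\log t|}=\infty$ to $[f]_{\mathbb U}^2$. ∎

The function $f(x)=x$ on $(-\pi,\pi]$ shows all three regimes. For $T<4$, its fluctuations are Gaussian. For $T>4$, they are not tight. For $T=4$, the variance stays bounded, and by (3.3) every limit point is the sum of a Gaussian variable and an independent, non-constant lattice variable. This last variable plays the role of the total winding number of the eigenvalues, which K. Liechty and D. Wang [LW] studied for non-intersecting Brownian bridges on the circle.

## References

[AL] A. Adhikari, B. Landon, *Local law and rigidity for unitary Brownian motion*, arXiv:2202.06714.

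[B1] P. Biane, *Free Brownian motion, free stochastic calculus and random matrices*, Fields Inst. Commun. 12 (1997).

[B2] P. Biane, *Segal–Bargmann transform, functional calculus on matrix spaces and the theory of semi-circular and circular systems*, J. Funct. Anal. 144 (1997).

[Bo] A. Borodin, *Biorthogonal ensembles*, Nuclear Phys. B 536 (1999).

[CK] G. Cébron, T. Kemp, *Fluctuations of Brownian motions on $\mathbb{GL}_N$*, arXiv:1409.5624.

[Ch] S. Chatterjee, *A general method for lower bounds on fluctuations of random variables*, arXiv:1706.04290.

[Da] A. Dahlqvist, *Free energies and fluctuations for the unitary Brownian motion*, arXiv:1409.7793.

[DE] P. Diaconis, S. Evans, *Linear functionals of eigenvalues of random matrices*, Trans. Amer. Math. Soc. 353 (2001).

[DJ] M. Duits, K. Johansson, *On mesoscopic equilibrium for linear statistics in Dyson's Brownian motion*, arXiv:1312.4295.

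[FKLZ] P. Forrester, M. Kieburg, S.-H. Li, J. Zhang, *Dip-ramp-plateau for Dyson Brownian motion from the identity on $U(N)$*, arXiv:2206.14950.

[Ha] R. Hamilton, *A matrix Harnack estimate for the heat equation*, Comm. Anal. Geom. 1 (1993).

[J1] K. Johansson, *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. 91 (1998).

[J2] K. Johansson, *Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices*, Comm. Math. Phys. 215 (2001).

[Ke] T. Kemp, *Heat kernel empirical laws on $\mathbb U_N$ and $\mathbb{GL}_N$*, arXiv:1306.2140.

[Ko] P. Kopel, *Regularity conditions for convergence of linear statistics of GUE*, arXiv:1510.02988.

[LS] B. Landon, P. Sosoe, *Almost-optimal bulk regularity conditions in the CLT for Wigner matrices*, arXiv:2204.03419.

[LM] T. Lévy, M. Maïda, *Central limit theorem for the heat kernel measure on the unitary group*, J. Funct. Anal. 259 (2010), arXiv:0905.3282.

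[LW] K. Liechty, D. Wang, *Nonintersecting Brownian motions on the unit circle*, arXiv:1312.7390.

[LiM] J.-L. Lions, E. Magenes, *Non-homogeneous boundary value problems and applications*, Vol. I, Springer, 1972.

[Pf] C.-E. Pfister, *On the symmetry of the Gibbs states in two dimensional lattice systems*, Comm. Math. Phys. 79 (1981).

[Ri] V. Riabov, *Linear eigenvalue statistics at the cusp*, arXiv:2307.07432.

[So] A. Soshnikov, *The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities*, Ann. Probab. 28 (2000).

[St] J.-O. Strömberg, *Bounded mean oscillation with Orlicz norms and duality of Hardy spaces*, Indiana Univ. Math. J. 28 (1979).
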